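\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divergence}{div}

\title{A short proof of the Gromov-Hausdorff convergence of Wasserstein spaces on point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}
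\keywords{discrete optimal transport, geometric graphs, Gromov-Hausdorff convergence}

\begin{document}

\begin{abstract}
Let $X_n$ be a set of $n$ points in the flat torus $\T^d$, and join two of them when their distance is at most $\veps_n$. Garc\'ia Trillos proved that, for suitable $\veps_n$, the probability measures on this graph with the discrete transport distance converge in the Gromov-Hausdorff sense to the Wasserstein space of $\T^d$. We give a short proof of this theorem under the same hypotheses. The upper bound on the discrete distance comes from translating one fixed density, and the lower bound from a pointwise Cauchy-Schwarz inequality. The argument also gives an explicit rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

The transport distances of Chow, Huang, Li and Zhou \cite{CHLZ}, Maas \cite{Maas} and Mielke \cite{Mielke} allow one to treat evolution equations on a finite graph as gradient flows. When the graph is built from data points that fill out a continuum, one would like these distances to approximate the Wasserstein distance. This is true for regular lattices \cite{GM}. For finite volume meshes it requires an isotropy condition \cite{GKM}, and on periodic or stationary random graphs one obtains a homogenized limit \cite{GKMP,GK}.

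For geometric graphs on point clouds, convergence was established by Garc\'ia Trillos \cite{GT}; we know of no other proof. In that proof, discrete curves are regularized by moving them to an auxiliary lattice and back. A discrete Poincar\'e inequality is drawn from the spectral convergence of graph Laplacians. Curves are transferred between the graph and the torus only approximately, the resulting errors are estimated in $L^\infty$, and four auxiliary parameters are then sent to zero in a prescribed order.

The proof given here has none of these steps. It consists of three explicit constructions, each of which solves its continuity equation exactly.
\begin{enumerate}
\item Linear interpolation between the uniform measures on two neighboring sets gives a rough upper bound for the discrete distance.
\item By convexity, the sharp upper bound is only needed between two Dirac masses. For these we translate a fixed density along a segment.
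\item For the sharp lower bound, we spread the flux through each edge along that edge and convolve.
\end{enumerate}
A single smoothing kernel, at the scale $\sqrt{\veps_n}$, serves for both (2) and (3). The only result we quote in the proof is the classical Benamou-Brenier inequality on the torus.

Several ingredients come from earlier work. The convexity argument is due to Erbar and Maas \cite{EM}. Chains of balls, and fluxes averaged over transport cells, are used in \cite{GT}. Two devices are taken from Slep\v{c}ev and Warren \cite{SW}, who compare a nonlocal transport distance on $\R^d$ with the Wasserstein distance: smoothing with an exponential kernel, and making a local flow exactly nonlocal by convolution with the function called $\zeta$ below. Their theorem does not concern point clouds, their upper bound excludes the logarithmic mean when the weights are integrable, and their lower bound uses Hamilton-Jacobi duality. Spreading a flux along segments appears in \cite{GKMP,EHS}. Bounding the interpolating function by an arithmetic mean, so that only a second moment of the edges matters, is the idea behind the isotropy condition of \cite{GKM}. Our contribution is a way of combining these ideas that makes all further regularization unnecessary.

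\subsection{Outline}
Sections \ref{Sec:Cont}--\ref{Sec:GH} contain the definitions, and Section \ref{Sec:Main} the statements. In Section \ref{Sec:Prelim} we prove the rough upper bound and three elementary lemmas. The two sharp bounds are proved and combined in Section \ref{Sec:Proof}.

\subsection{The Wasserstein distance on the torus}\label{Sec:Cont}
Let $\T^d=\R^d/\Z^d$, with Lebesgue measure $\nu$ and periodic distance $|x-y|$. Balls of radius less than $1/2$ are identified with Euclidean balls. For $\mu,\mu'\in\cP(\T^d)$, $W(\mu,\mu')^2$ is the minimum of $\int|x-y|^2\,d\gamma$ over the couplings $\gamma$ of $\mu$ and $\mu'$.

We use one half of the Benamou-Brenier formula \cite{BB} (see also \cite[Chapter 8]{AGS} and \cite{GM}). If $(\rho_t)_{t\in[0,1]}$ is a weakly continuous curve of positive probability densities, and $F$ is an integrable vector field with $\partial_t\rho+\divergence F=0$ in distributions, then
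\begin{equation}\label{BB}
W(\rho_0,\rho_1)^2\le\int_0^1\!\!\int_{\T^d}\frac{|F_t|^2}{\rho_t}\,dx\,dt .
\end{equation}

\subsection{Point clouds and geometric graphs}
Let $X_n=\{\x_1,\dots,\x_n\}\subset\T^d$ have $n$ elements and empirical measure $\nu_n$. Let $T_n$ be a map with $T_{n\sharp}\nu=\nu_n$ that minimizes
\[ \delta_n:=\|T_n-\mathrm{Id}\|_{L^\infty(\nu)} . \]
Every point of $\T^d$ is then within $\delta_n$ of $X_n$. After a change on a null set we may therefore assume that $|T_n(x)-x|\le\delta_n$ for all $x$. The cells $U_i:=T_n^{-1}(\x_i)$ form a partition of $\T^d$, and
\begin{equation}\label{cells}
\nu(U_i)=1/n,\qquad U_i\subset\overline B(\x_i,\delta_n).
\end{equation}

Given $\veps_n>0$, we write $i\sim j$ when $|\x_i-\x_j|\le\veps_n$. The symbol $\sum_{i\sim j}$ denotes a sum over ordered pairs. When $n$ is fixed we write $\veps,\delta,T$ for $\veps_n,\delta_n,T_n$. We set $N:=n\veps^d$ and
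\begin{equation}\label{kappa}
\kappa:=\int_{B(0,1)}z_1^2\,dz=\frac{\alpha_d}{d+2},
\end{equation}
where $\alpha_d$ is the volume of the unit ball. In the notation of \cite{GT}, $\kappa=\alpha_d\sigma_\eta$.

\subsection{The discrete distance}

\begin{assumption}\label{assump}
The interpolating function $\theta:[0,\infty)^2\to[0,\infty)$ is symmetric, non-decreasing in each variable, positively $1$-homogeneous and concave, and $\theta(1,1)=1$.
\end{assumption}

Concavity and homogeneity make $\theta$ superadditive. Hence $\theta(a,b)+\theta(b,a)\le\theta(a+b,a+b)$, and together with monotonicity this gives
\begin{equation}\label{means}
\min\{a,b\}\le\theta(a,b)\le\frac{a+b}2 .
\end{equation}
The further condition $\int_0^1\theta(1-t,t)^{-1/2}dt<\infty$ of \cite{GT} follows from \eqref{means}.

In \cite{GT} the continuity equation and the action of a density $\rho$ with respect to $\nu_n$ and a field $V$ are
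\[
\dot\rho(\x_i)+\frac1{n\veps^{d+1}}\sum_{j:\,j\sim i}\big(V(\x_i,\x_j)-V(\x_j,\x_i)\big)=0,
\qquad
\frac1{n^2\veps^d}\sum_{i\sim j}\frac{V(\x_i,\x_j)^2}{\theta(\rho(\x_i),\rho(\x_j))}.
\]
We work with the masses $m_i=\rho(\x_i)/n$ and the fluxes $J_{ij}=V(\x_i,\x_j)/(n^2\veps^{d+1})$. In these variables the definition reads as follows.

\begin{definition}
A discrete flow is an absolutely continuous curve $t\in[0,1]\mapsto m(t)\in\cP(X_n)$, together with integrable functions $J_{ij}(t)$ that vanish unless $i\sim j$, such that
\begin{equation}\label{CE}
\dot m_i+\sum_j(J_{ij}-J_{ji})=0\qquad\text{for all $i$ and almost all $t$.}
\end{equation}
Its energy at time $t$ is
\[ E(m,J):=\sum_{i\sim j}\frac{J_{ij}^2}{\theta(m_i,m_j)}, \]
where $0/0=0$ and $a/0=\infty$ for $a>0$. The discrete Wasserstein distance is given by
\[ W_n(\mu,\mu')^2:=\inf\ n\veps^{d+2}\int_0^1E(m,J)\,dt, \]
the infimum being over discrete flows with $m(0)=\mu$ and $m(1)=\mu'$.
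\end{definition}

Symmetry and the triangle inequality follow as usual by reversing and concatenating flows.

\begin{example}[Complete graph]\label{Ex:Complete}
The space $\cP(\mathcal K_M)$ is defined in the same way on a set of $M$ points, with $i\sim j$ for all $i,j$ and with $M$ in place of the factor $n\veps^{d+2}$. Its diameter is denoted by $\diam_\theta(\cP(\mathcal K_M))$. A non-integer $M$ is rounded, in either direction. This is the normalization used in the estimates of \cite{GT}. Dividing the edge weights by $M$ would only enlarge the diameter, and so would strengthen hypothesis \eqref{hyp} below.
\end{example}

\subsection{Gromov-Hausdorff convergence}\label{Sec:GH}
A correspondence between metric spaces $\mathcal X$ and $\mathcal Y$ is a set $\mathfrak R\subset\mathcal X\times\mathcal Y$ that projects onto both factors. Its distortion is the supremum of $|d_{\mathcal X}(x,x')-d_{\mathcal Y}(y,y')|$ over $(x,y),(x',y')\in\mathfrak R$. The distance $d_{GH}(\mathcal X,\mathcal Y)$ is half the infimum of the distortions of all correspondences.

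\subsection{Main results}\label{Sec:Main}
Our aim is to prove the main theorem of \cite{GT}.

\begin{theorem}[Garc\'ia Trillos]\label{thm:main}
Let $\theta$ satisfy Assumption \ref{assump}, and suppose that, as $n\to\infty$,
\begin{equation}\label{hyp}
\veps_n\to0,\qquad\frac{\delta_n}{\veps_n}\to0,\qquad\veps_n\diam_\theta(\cP(\mathcal K_N))\to0,\qquad\text{where }N=n\veps_n^d .
\end{equation}
Then $(\cP(X_n),W_n)$ converges to $(\cP(\T^d),W/\sqrt\kappa)$ in the Gromov-Hausdorff sense. For the logarithmic mean $\theta(a,b)=(a-b)/(\log a-\log b)$, the last condition can be replaced by $\veps_n\sqrt{\log(n\veps_n^d)}\to0$.
\end{theorem}

We obtain it from an estimate for fixed $n$, in which $\cP(X_n)$ is regarded as a subset of $\cP(\T^d)$. Let
\begin{equation}\label{errors}
\beta:=\sqrt\veps+\frac\delta\veps,\qquad\ell:=\veps\sqrt{\frac N{\theta(N,1)}} .
\end{equation}

\begin{theorem}\label{thm:rate}
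Let $\theta$ satisfy Assumption \ref{assump}, and let $8\delta\le\veps\le1/4$. There is a constant $C$, depending only on $d$, such that
\begin{equation}\label{twosided}
-C\beta\ \le\ W_n(\mu,\mu')-\frac{W(\mu,\mu')}{\sqrt\kappa}\ \le\ C(\beta+\ell)\qquad\text{for all }\mu,\mu'\in\cP(X_n).
\end{equation}
Moreover, $d_{GH}\big((\cP(X_n),W_n),(\cP(\T^d),W/\sqrt\kappa)\big)\le C(\beta+\ell)$.
\end{theorem}

For independent uniform samples and $d\ge2$, it is known \cite{GTS} that almost surely $\delta_n=O((\log n)^{p_d}n^{-1/d})$, where $p_2=3/4$ and $p_d=1/d$ for $d\ge3$. Thus, as in \cite{GT}, Theorem \ref{thm:main} has the following consequence.

\begin{corollary}
If $d\ge2$ and $\x_1,\x_2,\dots$ are independent and uniform on $\T^d$, then the conclusion of Theorem \ref{thm:main} holds almost surely when the second condition in \eqref{hyp} is replaced by $(\log n)^{p_d}/(n^{1/d}\veps_n)\to0$.
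\end{corollary}

\section{Preliminaries}\label{Sec:Prelim}

From now on $8\delta\le\veps\le1/4$, and $C$ denotes constants that depend only on $d$. By \eqref{cells} we have $1/n\le\alpha_d\delta^d$, so that
\begin{equation}\label{Nlarge}
N\ge\alpha_d^{-1}(\veps/\delta)^d\ge4 .
\end{equation}
In particular $\theta(N,1)\le N$, which means that $\veps\le\ell$.

\subsection{A priori estimates}

\begin{proposition}\label{prop:rough}
For all $\mu,\mu'\in\cP(X_n)$ we have $W_n(\mu,\mu')\le C\,W(\mu,\mu')+C\ell$.
\end{proposition}

The proof uses two lemmas. The first is the convexity argument of \cite{EM}.

\begin{lemma}\label{lem:dirac}
Let $a,b\ge0$. If $W_n(\delta_\x,\delta_\y)\le a|\x-\y|+b$ for all $\x,\y\in X_n$, then $W_n\le aW+b$ on $\cP(X_n)$.
\end{lemma}

\begin{proof}
The function $(u,s)\mapsto u^2/s$ is convex and non-increasing in $s$, and $\theta$ is concave. Hence $E$ is convex in $(m,J)$. Let $\gamma$ be an optimal coupling of $\mu$ and $\mu'$. Choose a nearly optimal flow from $\delta_\x$ to $\delta_\y$ for each pair $(\x,\y)$, and average these flows with the weights $\gamma(\x,\y)$. Since \eqref{CE} is linear, the result is a flow from $\mu$ to $\mu'$. Therefore
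\[ W_n(\mu,\mu')^2\le\sum_{\x,\y}\gamma(\x,\y)\,(a|\x-\y|+b)^2\le\big(aW(\mu,\mu')+b\big)^2, \]
by Minkowski's inequality.
\end{proof}

For a nonempty set $A\subset X_n$, let $u^A$ be the uniform probability measure on $A$.

\begin{lemma}\label{lem:sets}
If every point of $A\subset X_n$ is within distance $\veps$ of every point of $B\subset X_n$, then
\[ W_n(u^A,u^B)\le\pi\veps\sqrt{\frac N{\theta(|A|,|B|)}} . \]
\end{lemma}

\begin{proof}
Let $s=\sin^2(\pi t/2)$, so that $\dot s^2=\pi^2s(1-s)$. The pair
\[ m=(1-s)u^A+su^B,\qquad J_{ij}=\dot s\,u^A_i\,u^B_j \]
is a discrete flow from $u^A$ to $u^B$. For $\x_i\in A$ and $\x_j\in B$,
\[ \theta(m_i,m_j)\ge s(1-s)\,\theta\Big(\frac1{|A|},\frac1{|B|}\Big)=s(1-s)\frac{\theta(|A|,|B|)}{|A||B|} . \]
There are $|A||B|$ such pairs, each with $J_{ij}=\dot s/(|A||B|)$. Thus $E(m,J)\le\pi^2/\theta(|A|,|B|)$, and the claim follows because $n\veps^{d+2}=N\veps^2$.
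\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Given $\x,\y\in X_n$, choose points $p_0=\x,p_1,\dots,p_L=\y$ on a shortest segment, with $|p_k-p_{k+1}|\le\veps/2$ and $L\le2|\x-\y|/\veps+1$. Let $A_k=X_n\cap\overline B(p_k,\veps/4)$. The map $T$ sends $B(p_k,\veps/8)$ into $A_k$, so $|A_k|\ge cN$ with $c=\alpha_d8^{-d}\le1$. Consequently
\[ \theta(1,|A_k|)\ge c\,\theta(N,1),\qquad\theta(|A_k|,|A_{k+1}|)\ge cN . \]
Applying Lemma \ref{lem:sets} to consecutive sets in the list $\{\x\},A_0,\dots,A_L,\{\y\}$ gives
\[ W_n(\delta_\x,\delta_\y)\le\frac\pi{\sqrt c}\,(2\ell+L\veps)\le C|\x-\y|+C\ell . \]
Now apply Lemma \ref{lem:dirac}.
\end{proof}

\subsection{The smoothing kernel}
Let $r:=\sqrt\veps$, and define a probability density on $\T^d$ by
\[ g(x):=Z^{-1}e^{-|x|/r},\qquad Z:=\int_{\T^d}e^{-|x|/r}dx . \]

\begin{lemma}\label{lem:g}
For all $x,y\in\T^d$ and $\mu\in\cP(\T^d)$,
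\begin{equation}\label{gprop}
g(x)\le e^{|x-y|/r}g(y),\qquad W(\mu,g*\mu)\le Cr .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from the triangle inequality. For the second, note that $Z\ge e^{-1}\alpha_dr^d$, since $r\le1/2$. Hence
\[ W(\mu,g*\mu)^2\le\int_{\T^d}|x|^2g\,dx\le Z^{-1}\int_{\R^d}|x|^2e^{-|x|/r}dx\le Cr^2 . \qedhere \]
\end{proof}

\subsection{Auxiliary results}
For $i\sim j$, let $z_{ij}\in\R^d$ be the shortest vector with $\x_j=\x_i+z_{ij}$. Then $z_{ji}=-z_{ij}$ and $|z_{ij}|\le\veps$.

\begin{lemma}\label{lem:moment}
For every $i$ and every unit vector $\xi\in\R^d$,
\[ \sum_{j:\,j\sim i}(\xi\cdot z_{ij})^2\le\Big(1+C\frac\delta\veps\Big)\kappa\,n\veps^{d+2} . \]
\end{lemma}

\begin{proof}
The sets $U_j-\x_i$ with $j\sim i$ are disjoint, have measure $1/n$, and lie in $\overline B(0,\veps+\delta)$. On $U_j-\x_i$ we have $|z-z_{ij}|\le\delta$. Therefore
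\[ \frac1n\sum_{j:\,j\sim i}(\xi\cdot z_{ij})^2\le\int_{B(0,\veps+\delta)}(|\xi\cdot z|+\delta)^2dz\le\kappa(\veps+\delta)^{d+2}+C\delta\veps^{d+1} . \qedhere \]
\end{proof}

The last lemma serves only to relate hypothesis \eqref{hyp} to the quantity $\ell$.

\begin{lemma}\label{lem:diam}
We have $\ell\le2\veps\diam_\theta(\cP(\mathcal K_N))$.
\end{lemma}

\begin{proof}
Consider a flow between two distinct Dirac masses, starting at the vertex $i$, on a graph in which $i$ has at most $D$ neighbors. Superadditivity and monotonicity give $\sum_{j\sim i,\,j\ne i}\theta(m_i,m_j)\le\theta(D,1)$. By \eqref{CE} and the Cauchy-Schwarz inequality,
\[ \dot m_i^2\le\Big(\sum_{j\sim i,\,j\ne i}(|J_{ij}|+|J_{ji}|)\Big)^2\le2\,\theta(D,1)\,E(m,J). \]
Since $m_i$ goes from $1$ to $0$, we obtain
\begin{equation}\label{escape}
\int_0^1E(m,J)\,dt\ge\frac1{2\,\theta(D,1)} .
\end{equation}
Let $M$ be $N$ rounded to an integer. By \eqref{Nlarge}, $M\ge N/2\ge2$. Taking $D=M$ in \eqref{escape},
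\[ \diam_\theta(\cP(\mathcal K_M))^2\ge\frac1{2\,\theta(1,1/M)}\ge\frac1{4\,\theta(1,1/N)}=\frac{\ell^2}{4\veps^2} . \qedhere \]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:rate}}\label{Sec:Proof}

Parts 1 and 2 prove the upper and the lower bound in \eqref{twosided}. We will use that $\veps/r=r\le\beta\le1$, and that $\T^d$ has diameter at most $C$.

\subsection{Part 1: the upper bound}
Fix $\x,\y\in X_n$, and choose $v\in\R^d$ with $\y=\x+v$ and $|v|=|\x-\y|$. Let $h:=\veps-2\delta$, and define
\[
\zeta(z):=\frac{(h^2-|z|^2)_+}{2\kappa h^{d+2}},\qquad
q(z):=-v\cdot\nabla\zeta(z)=\frac{v\cdot z}{\kappa h^{d+2}}\,\mathbf 1_{\{|z|<h\}} .
\]
We regard both as functions on $\T^d$. By \eqref{kappa} and an integration by parts,
\begin{equation}\label{zeta}
\int\zeta=-\int z_1\,\partial_1\zeta=1,\qquad\int q=0,\qquad\int q^2=\frac{|v|^2}{\kappa h^{d+2}} .
\end{equation}

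\emph{The flow.} Let $g_t(x):=g(x-\x-tv)$. The probability density $\zeta*g_t$ moves with constant velocity $v$, so
\[ \partial_t(\zeta*g_t)=-v\cdot\nabla(\zeta*g_t)=q*g_t . \]
Define
\[
m_i(t):=\int_{U_i}\zeta*g_t\,dx,\qquad
J_{ij}(t):=\int_{U_i}\int_{U_j}g_t(x)\,q(y-x)\,dy\,dx .
\]
By \eqref{cells}, $J_{ij}$ vanishes unless $|\x_i-\x_j|\le h+2\delta=\veps$. Moreover,
\[ \sum_jJ_{ij}=\int_{U_i}g_t\,dx\int q=0,\qquad\sum_jJ_{ji}=\int_{U_i}q*g_t\,dy=\dot m_i . \]
Hence $(m,J)$ is a discrete flow.

\emph{Its energy.} Let $i\sim j$ and $x\in U_i$. Every point within distance $h$ of $U_i\cup U_j$ is within $\veps+2\delta+h=2\veps$ of $x$. The numbers $nm_i$ and $nm_j$ are averages of $g_t$ over such points. Thus \eqref{means} and \eqref{gprop} give
\[ \theta(m_i,m_j)\ge\min\{m_i,m_j\}\ge\frac1n\,e^{-2r}g_t(x). \]
By the Cauchy-Schwarz inequality on $U_i\times U_j$, which has measure $n^{-2}$,
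\[
\frac{J_{ij}^2}{\theta(m_i,m_j)}
\le\frac1{n^2}\int_{U_i}\int_{U_j}\frac{g_t(x)^2q(y-x)^2}{\theta(m_i,m_j)}\,dy\,dx
\le\frac{e^{2r}}n\int_{U_i}\int_{U_j}g_t(x)\,q(y-x)^2\,dy\,dx .
\]
Summing over $i\sim j$ and using \eqref{zeta}, we find
\begin{equation}\label{translate}
W_n(m(0),m(1))^2\le e^{2r}\Big(\frac\veps h\Big)^{d+2}\frac{|v|^2}\kappa\le(1+C\beta)\frac{|\x-\y|^2}\kappa .
\end{equation}

\emph{Its endpoints.} We have $m(0)=T_\sharp(\zeta*g*\delta_\x)$, so $W(\delta_\x,m(0))\le Cr+h+\delta\le Cr$ by \eqref{gprop}. Proposition \ref{prop:rough} then gives $W_n(\delta_\x,m(0))\le C(r+\ell)$. The same bound holds for $W_n(m(1),\delta_\y)$. Together with \eqref{translate}, this shows that
\[ W_n(\delta_\x,\delta_\y)\le\frac{|\x-\y|}{\sqrt\kappa}+C(\beta+\ell). \]
The upper bound in \eqref{twosided} now follows from Lemma \ref{lem:dirac}.

\subsection{Part 2: the lower bound}
Let $(m,J)$ be a discrete flow from $\mu$ to $\mu'$ with $\int_0^1E\,dt<\infty$, and write $\theta_{ij}:=\theta(m_i,m_j)$. For $i\sim j$, let
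\[ g_{ij}(x):=\int_0^1g(x-\x_i-sz_{ij})\,ds \]
be the average of the translates of $g$ along the edge. Using \eqref{gprop} for the last property, we have
\begin{equation}\label{gij}
g_{ij}=g_{ji},\qquad\int_{\T^d}g_{ij}\,dx=1,\qquad g_{ij}(x)\le e^r g(x-\x_i).
\end{equation}

\emph{The flow.} Define
\[ \rho_t(x):=\sum_im_i(t)\,g(x-\x_i),\qquad F_t(x):=\sum_{i\sim j}J_{ij}(t)\,z_{ij}\,g_{ij}(x). \]
Since $g$ is Lipschitz, the fundamental theorem of calculus gives $\divergence(z_{ij}g_{ij})=g(\cdot-\x_i)-g(\cdot-\x_j)$ in distributions. By \eqref{CE},
\[ \divergence F_t=\sum_i\sum_j(J_{ij}-J_{ji})\,g(\cdot-\x_i)=-\partial_t\rho_t . \]
So \eqref{BB} applies to $(\rho,F)$.

\emph{Its energy.} Fix $x\in\T^d$, a unit vector $\xi$, and a time at which $E(m,J)<\infty$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
(\xi\cdot F_t(x))^2\le\Big(\sum_{i\sim j}\frac{J_{ij}^2}{\theta_{ij}}\,g_{ij}(x)\Big)\Big(\sum_{i\sim j}\theta_{ij}\,(\xi\cdot z_{ij})^2g_{ij}(x)\Big).
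\end{equation}
In the second factor we use $\theta_{ij}\le(m_i+m_j)/2$ and the symmetry of $(\xi\cdot z_{ij})^2g_{ij}$ in $i$ and $j$. By \eqref{gij} and Lemma \ref{lem:moment}, that factor is at most
\[
\sum_{i\sim j}m_i\,(\xi\cdot z_{ij})^2g_{ij}(x)
\le e^r\sum_im_i\,g(x-\x_i)\sum_{j:\,j\sim i}(\xi\cdot z_{ij})^2
\le(1+C\beta)\,\kappa\,n\veps^{d+2}\rho_t(x).
\]
Take $\xi$ parallel to $F_t(x)$ in \eqref{CS}, divide by $\rho_t(x)$, and integrate in $x$. Since each $g_{ij}$ has integral one,
\[ \int_{\T^d}\frac{|F_t|^2}{\rho_t}\,dx\le(1+C\beta)\,\kappa\,n\veps^{d+2}E(m,J). \]

\emph{Its endpoints.} These are $\rho_0=g*\mu$ and $\rho_1=g*\mu'$, whichever flow was chosen. Applying \eqref{BB}, taking the infimum over flows, and using \eqref{gprop}, we get
\[ W(\mu,\mu')\le W(g*\mu,g*\mu')+Cr\le(1+C\beta)\sqrt\kappa\,W_n(\mu,\mu')+Cr . \]
Dividing by $1+C\beta$ and using $W\le C$ gives the lower bound in \eqref{twosided}.

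\subsection{Conclusion of the proof}
The set
\[ \mathfrak R:=\{(\mu,\sigma)\in\cP(X_n)\times\cP(\T^d):W(\mu,\sigma)\le\delta\} \]
contains all pairs $(\mu,\mu)$ and $(T_\sharp\sigma,\sigma)$, so it is a correspondence. By \eqref{twosided} its distortion is at most $C(\beta+\ell)+2\delta/\sqrt\kappa$. Since $\delta\le\beta$, Theorem \ref{thm:rate} follows.

Under \eqref{hyp}, Theorem \ref{thm:rate} applies for all large $n$, and $\beta\to0$. Lemma \ref{lem:diam} shows that $\ell\to0$. For the logarithmic mean we have directly
\[ \ell^2=\veps^2\frac{N\log N}{N-1}\le2\veps^2\log N . \]
This proves Theorem \ref{thm:main}. \qed

\begin{remark}[The condition $\ell\to0$ is necessary]
By \eqref{cells}, each vertex of $X_n$ has at most $CN$ neighbors. Hence \eqref{escape} gives $W_n(\delta_\x,\delta_\y)\ge\ell/C$ for all $\x\ne\y$, and $\cP(X_n)$ contains $n$ points at mutual distances at least $\ell/C$. Since $\cP(\T^d)$ is compact, convergence to it forces $\ell\to0$. So, given the first two conditions in \eqref{hyp}, Gromov-Hausdorff convergence holds if and only if $\ell\to0$.
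\end{remark}

\begin{remark}[Other weights]
It is stated in \cite{GT} that the theorem extends to edge weights $\veps^{-d}\eta_{ij}$, with $\eta_{ij}=\eta(|\x_i-\x_j|/\veps)$ and $\eta:[0,\infty)\to[0,\infty)$ non-increasing, compactly supported and positive near $0$. In this case $\theta_{ij}$ is replaced by $\eta_{ij}\theta_{ij}$ in $E$, and $\kappa=\int z_1^2\,\eta(|z|)\,dz$. Our proof applies with three changes, and with constants that depend on $\eta$.
\begin{enumerate}
\item In Lemma \ref{lem:sets} and Proposition \ref{prop:rough}, use only edges of length at most $c\veps$, where $\eta(c)>0$.
\item In Part 1, let $\tilde\eta(s)=\eta((s+2\delta)/\veps)$ and $\tilde\kappa=\int z_1^2\,\tilde\eta(|z|)\,dz$, and take $\zeta(z)=\tilde\kappa^{-1}\int_{|z|}^\infty s\,\tilde\eta(s)\,ds$. Then $q(z)=\tilde\kappa^{-1}(v\cdot z)\,\tilde\eta(|z|)$. Since $\tilde\eta(|y-x|)\le\eta_{ij}$ on $U_i\times U_j$, the bound in \eqref{translate} becomes $e^{Cr}\veps^{d+2}|v|^2/\tilde\kappa$.
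\item In Part 2, use the weights $\eta_{ij}\theta_{ij}$ in \eqref{CS}. The proof of Lemma \ref{lem:moment} bounds $\frac1n\sum_j\eta_{ij}(\xi\cdot z_{ij})^2$ by $\int(|\xi\cdot z|+\delta)^2\,\eta((|z|-\delta)_+/\veps)\,dz$.
\end{enumerate}
By dominated convergence, both $\tilde\kappa$ and the last integral equal $(1+o(1))\kappa\veps^{d+2}$ as $\delta/\veps\to0$. This gives Theorem \ref{thm:main} for these weights.
\end{remark}

\end{document}
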